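# A short proof of the tangential and infinitesimal Hilbert bounds on zero-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravo, Mardešić, Novikov and Pontigo-Herrera determined the maximal number of zeros of abelian integrals and of displacement functions on zero-cycles. We prove both results by one elementary argument. The product of all branches is a polynomial, and its degree can be read off at infinity. Its roots are generically distinct because a product of distinct binomials $x^e-R$, with $R\neq0$, has no multiple root. The argument also gives an explicit extremal cycle.

## 1. Introduction

Let $f,g\in\mathbb C[z]$ have degrees $m\ge2$ and $n\ge1$. Near a regular value of $f$, let $z_1(t),\dots,z_m(t)$ be the roots of $f(z)=t$. A *zero-cycle* is a formal sum $C=\sum c_jz_j$ with $c_j\in\mathbb Z$ and $\sum c_j=0$.

Let $z_j(t,\epsilon)$ be the root of $f+\epsilon g=t$ with $z_j(t,0)=z_j(t)$. The *abelian integral* and the *displacement function* are
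$$
M_1(t)=-\sum_j c_j\,g(z_j(t)),
$$
$$
\Delta(t,\epsilon)=\sum_j c_j\,f(z_j(t,\epsilon))=-\epsilon\sum_j c_j\,g(z_j(t,\epsilon)).\tag{1}
$$
The last equality holds because $\sum c_j=0$.

These functions continue analytically in $t$ over the regular values of $f$ and of $f+\epsilon g$, respectively. A *zero* of such a multivalued function is a regular value $t$ that is an isolated zero of at least one branch. Each such $t$ is counted once.

Let $Z_1(f,g,C)$ be the number of zeros of $M_1$. Let $Z_\Delta(f,g,C)$ be the upper limit, as $\epsilon\to0$, of the number of zeros of $\Delta(\cdot,\epsilon)$. Write $Z_1(m,n)$ and $Z_\Delta(m,n)$ for their maxima over all cycles and all polynomials with $\deg f\le m$ and $\deg g\le n$.

**Theorem 1** ([BMNP, Theorems A and B]). *Put $\chi=1$ if $m\mid n$, and $\chi=0$ otherwise. For $m\ge3$,*
$$
Z_1(m,n)=(n-\chi)(m-1)!,
$$
$$
Z_\Delta(m,n)=
\begin{cases}
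n\,(m-1)!, & n<m,\\[4pt]
\dfrac{m\,(n-1)!}{(n-m)!}-\chi\,(m-1)!, & n\ge m.
\end{cases}
$$
*For $m=2$, both numbers equal $\lfloor (n-1)/2\rfloor$.*

### Earlier work

Gavrilov and Movasati [GM] proved the upper bound $(m-1)(n-1)/2$ for abelian integrals on *simple* cycles $z_i-z_j$. The problem for $\Delta$ was posed in [ABCM], where (1) also appears.

The only previous proof of Theorem 1 that I know is the one in [BMNP]. It applies Bézout's theorem to a hypersurface and a projective curve of ordered fibres. To prove sharpness, it must control intersection multiplicities, intersections at infinity and intersections on the diagonals. It must also show that different intersection points, up to symmetry, give different values of $t$. That step uses a perturbation argument and the solution of the tangential center problem [ABM, GP]. The displacement function then requires a further case analysis.

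### What is new

The contribution here is the proof, especially the proof of sharpness. Every case of Theorem 1 is an instance of one counting formula, Proposition 2. One observation about binomials excludes multiple zeros, zeros at critical values and coincidences between branches, all at once. No intersection theory, irreducibility statement or result on the center problem is used.

The proof also shows that, for every $n$ and generic $f,g$, both maxima are attained by the explicit cycle
$$
C^*=z_1+2z_2+\dots+(m-1)z_{m-1}-\binom m2 z_m .
$$

Multiplying the branches is the classical resolvent construction of Lagrange and Galois. It was used for the upper bound on simple cycles in [GM, §6]. From [BMNP] I take the idea of using whichever of $f,g$ has lower degree in (1). Conditions (A1) and (A2) below are variants of their asymmetry and regularity at infinity.

## 2. One counting formula

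Fix integers $2\le k\le d$ and $e\ge1$, and a vector $c\in\mathbb Z^k$ with $\sum c_j=0$. Put $q=\gcd(d,e)$ and $(a)_r=a(a-1)\cdots(a-r+1)$. Define
$$
D=D(d,e,k)=
\begin{cases}
e\,(d-1)_{k-1}-(q-1)_{k-1}, & k\ge3,\\[4pt]
\tfrac12\bigl((e-1)(d-1)-(q-1)\bigr), & k=2.
\end{cases}
$$

For $k\ge3$, call $c$ *$d$-admissible* if:

- **(A1)** the numbers $|c_1|,\dots,|c_k|$ are nonzero and distinct;
- **(A2)** $\sum c_j\omega_j\ne0$ whenever $\omega_1,\dots,\omega_k$ are $d$-th roots of unity that are not all equal.

For $k=2$, call every $c\ne0$ admissible. Condition (A2) is then automatic.

The vector $\bigl(1,2,\dots,k-1,-\binom k2\bigr)$ is admissible for every $d$. Condition (A1) is clear for $k\ge3$. If $\sum c_j\omega_j=0$, then $\sum_{j<k}j\operatorname{Re}(\omega_j/\omega_k)=\sum_{j<k}j$, which forces all the $\omega_j$ to be equal. In particular, admissibility excludes only finitely many proper linear subspaces of $\{\sum c_j=0\}$.

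Let $F,G$ be polynomials of degrees $d,e$. In this section, $z_1(t),\dots,z_d(t)$ denote the roots of $F(z)=t$ near a regular value. For each injection $\sigma:\{1,\dots,k\}\to\{1,\dots,d\}$, put
$$
L_\sigma(x_1,\dots,x_d)=\sum_{j=1}^k c_j\,G(x_{\sigma(j)}),
\qquad
I_\sigma(t)=L_\sigma(z_1(t),\dots,z_d(t)).
$$

**Proposition 2.**

(a) *The functions $I_\sigma$ have at most $D$ zeros altogether.*

(b) *If $c$ is $d$-admissible, there is a Zariski-open set of pairs $(F,G)$, called good pairs, for which each multivalued function $I_\sigma$ has exactly $D$ zeros. This set is invariant under multiplying $F$ by a nonzero constant. For every $G$, it contains some pair $(F,G)$.*

**Proof.** Assume $k\ge3$ until Step 4. The polynomials
$$
P=\prod_\sigma L_\sigma,\qquad V=\prod_{i<j}(x_i-x_j)^2
$$
are symmetric in $x_1,\dots,x_d$. Hence
$$
N(t)=P(z_1(t),\dots,z_d(t)),\qquad \delta(t)=V(z_1(t),\dots,z_d(t))
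$$
are polynomials in $t$. The discriminant $\delta$ is a nonzero constant times $\prod_{F'(w)=0}(t-F(w))$, with critical points counted with multiplicity. So $\delta$ has degree $d-1$, and its roots are the critical values of $F$.

Rescaling $F$ only rescales $t$, and rescaling $G$ does not move any zero. In Steps 1 and 2 we may therefore take
$$
F=z^d+a_1z^{d-1}+\dots+a_d,\qquad G=z^e+bz^{e-1}+\cdots .
$$

**Step 1: the degree.** Near infinity, the map $u=F(z)^{1/d}$ has an inverse $\varphi(u)=u-a_1/d+O(1/u)$. For $t=u^d$, the roots of $F=t$ are the numbers $\varphi(\zeta u)$ with $\zeta^d=1$. Continued to large $t$, the functions $I_\sigma$ therefore become
$$
u^e\sum_j c_j\zeta_j^{\,e}+\beta\,u^{e-1}\sum_j c_j\zeta_j^{\,e-1}+O(u^{e-2}),
\qquad \beta=b-\frac{ea_1}{d}.\tag{2}
$$
Here $(\zeta_1,\dots,\zeta_k)$ runs over the $d\,(d-1)_{k-1}$ ordered tuples of distinct $d$-th roots of unity.

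Call a tuple *resonant* if $\zeta_1^e=\dots=\zeta_k^e$. The map $\zeta\mapsto\zeta^e$ is $q$-to-one on the $d$-th roots of unity, so there are $d\,(q-1)_{k-1}$ resonant tuples. For these, the first sum in (2) vanishes because $\sum c_j=0$. Thus $I_\sigma=O(u^{e_\sigma})$, where $e_\sigma=e-1$ for resonant tuples and $e_\sigma=e$ for the others. We have
$$
e_\sigma\ge0,\qquad \sum_\sigma e_\sigma=dD.\tag{3}
$$

Multiply together those $I_\sigma$ that are not identically zero. Analytic continuation permutes them, so their product is single-valued. It is bounded near the critical values, and it is $O(|t|^D)$ at infinity by (3). It is therefore a nonzero polynomial of degree at most $D$. This proves (a), and it shows that either $N=0$ or $\deg N\le D$.

From now on, let $c$ be admissible. For a nonresonant tuple, the first sum in (2) is nonzero by (A2). For a resonant tuple, the numbers $\zeta_j^{e-1}=\zeta_1^e/\zeta_j$ are distinct, so the second sum is nonzero by (A2). Consequently,
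$$
\beta\ne0\quad\Longrightarrow\quad \deg N=D.\tag{4}
$$

**Step 2: the roots are generically simple and regular.** Fix $G$. We claim that $P$ is squarefree and is not divisible by any $x_i-x_j$. Top-degree homogeneous parts multiply, so it suffices to prove this for the top-degree part of $P$, which is
$$
H=\prod_\sigma\bigl(c_1x_{\sigma(1)}^e+\dots+c_kx_{\sigma(k)}^e\bigr).
$$

Each factor involves at least three variables, so none vanishes identically when $x_i=x_j$. Hence $x_i-x_j$ does not divide $H$.

No two factors are proportional. Indeed, comparing the coefficients of largest modulus shows that the ratio would have modulus $1$, and then (A1) forces the two injections to coincide.

Now regard $H$ as a polynomial in any one variable $x_i$, over the field of rational functions in the others. Up to a unit, it is a product of binomials $x_i^e-R_\sigma$, with the $R_\sigma$ nonzero and distinct. Such a product has no multiple root. So no repeated factor of $H$ involves $x_i$. Since $i$ is arbitrary, the claim follows.

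Identify $\mathbb C[a_1,\dots,a_d]$ with the ring of symmetric polynomials by setting $F=\prod(z-x_i)$. By the claim, $P$ is squarefree and coprime to $V$ in $\mathbb C[x_1,\dots,x_d]$, and hence also in this subring. By Gauss's lemma, $P$ and $V\,\partial P/\partial a_d$ are coprime in $\mathbb C(a_1,\dots,a_{d-1})[a_d]$. The Euclidean algorithm, after clearing denominators, gives polynomials $A,B$ and $r\ne0$ with
$$
A\,P+B\,V\,\frac{\partial P}{\partial a_d}=r(a_1,\dots,a_{d-1}).
$$
Replacing $a_d$ by $a_d-t$ turns $P$, $V$ and $\partial P/\partial a_d$ into $N(t)$, $\delta(t)$ and $-N'(t)$. Therefore
$$
r(a_1,\dots,a_{d-1})\ne0\quad\Longrightarrow\quad
N\text{ has only simple roots and shares none with }\delta.\tag{5}
$$

**Step 3: good pairs.** Call $(F,G)$ *good* if $N\delta$ has degree $D+d-1$ and only simple roots. This property is unchanged by rescaling $F$ or $G$.

The coefficients of $N\delta$ are polynomials in the coefficients of $F$ and $G$ and the reciprocal of the leading coefficient of $F$. Its degree never exceeds $D+d-1$. Goodness is thus the nonvanishing of one coefficient and one discriminant, so it is Zariski-open.

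For fixed monic $G$, statements (4) and (5) show that $(F,G)$ is good when the monic polynomial $F$ satisfies three conditions: $\beta\ne0$, $r\ne0$, and $F$ has $d-1$ distinct critical values. Each condition defines a nonempty Zariski-open set; the third holds for $z^d-dz$. Hence some $F$ satisfies all three.

Finally, let $(F,G)$ be good. Then $N=\prod I_\sigma$ has $D$ distinct roots, all regular values. It remains to see that all the $I_\sigma$ are branches of one function, which is classical (see [S, §4.4]). Since $F$ has $d-1$ distinct critical values, its monodromy group is generated by transpositions. The group is transitive, because a loop around infinity permutes the roots $\varphi(\zeta u)$ cyclically. A transitive group generated by transpositions is the full symmetric group. Thus each $I_\sigma$ continues to every other one, and (b) follows.

**Step 4: the case $k=2$.** The case $c=0$ is trivial, so we may take $c=(1,-1)$. Replace the $L_\sigma$ by the polynomials
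$$
L_{ij}=\frac{G(x_i)-G(x_j)}{x_i-x_j},
$$
indexed by unordered pairs. This changes no zero at a regular value, and $P=\prod_{i<j}L_{ij}$ is again symmetric.

In Step 1, division by $z_i-z_j$ lowers each order of growth by exactly one. The exponents become $e-2$ for the $d(q-1)/2$ resonant pairs and $e-1$ for the others. They are nonnegative, since resonance requires $e\ge q\ge2$. Their sum is
$$
(e-1)\binom d2-\frac{d(q-1)}2=dD.
$$
So (3), part (a) and (4) hold as before.

In Step 2, the top-degree part of $P$ becomes
$$
H=\prod_{i<j}\ \prod_{\eta^e=1,\ \eta\ne1}(x_i-\eta x_j).
$$
Its linear factors are pairwise nonproportional, and none is proportional to any $x_i-x_j$. So the claim of Step 2 holds. The deduction of (5) and Step 3 are unchanged. ∎

## 3. Proof of Theorem 1

First let $\deg f=m$ and $\deg g=n$ exactly, and let $\epsilon\ne0$ be small. By (1), each function under study is a nonzero constant times a function $I_\sigma$, with the following data.

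| Function | $(F,G)$ | $(d,e,k)$ |
|---|---|---|
| $M_1$ | $(f,g)$ | $(m,n,m)$ |
| $\Delta(\cdot,\epsilon)$ for $n\le m$ | $(f+\epsilon g,\ g)$ | $(m,n,m)$ |
| $\Delta(\cdot,\epsilon)$ for $n>m$ | $(f+\epsilon g,\ f)$ | $(n,m,m)$ |

**Upper bounds.** Here $q=\gcd(m,n)\le m$, so $(q-1)_{m-1}=\chi\,(m-1)!$. For $m\ge3$ this gives
$$
D(m,n,m)=(n-\chi)(m-1)!,
$$
$$
D(n,m,m)=\frac{m\,(n-1)!}{(n-m)!}-\chi\,(m-1)!\qquad(n\ge m).
$$
For $m=2$, both values are $(n-q)/2=\lfloor(n-1)/2\rfloor$. These are the numbers in Theorem 1, and Proposition 2(a) shows that they are upper bounds.

**Sharpness.** Take any cycle whose weights are $m$-admissible and, if $n>m$, also $n$-admissible. The cycle $C^*$ is one example. Choose $f,g$ so that $(f,g)$ is good and, if $n>m$, so is $(g,f)$. By Proposition 2(b), this holds on a nonempty Zariski-open set. Then $M_1$ attains its bound.

If $n\le m$, openness shows that $(f+\epsilon g,g)$ is good for all small $\epsilon$.

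If $n>m$, the pair $(g+sf,f)$ is good at $s=0$, and hence for all but finitely many $s$. Taking $s=1/\epsilon$ and rescaling shows that $(f+\epsilon g,f)$ is good for all small $\epsilon\ne0$.

In both cases, $\Delta(\cdot,\epsilon)$ attains its bound for all small $\epsilon\ne0$.

**Lower degrees.** If $f$ is linear or $g$ is constant, both functions vanish identically and have no isolated zeros. So it remains to check that the claimed values of $Z_1$ and $Z_\Delta$, which we denote by $T(m,n)$ and $J(m,n)$, are nondecreasing in each variable.

Monotonicity in $n$ is clear for $m=2$. For $m\ge3$, each value has the form $(h_n-\chi)(m-1)!$. Here $h_n=n$, except that $h_n=m\binom{n-1}{m-1}$ for $J$ when $n\ge m$. In both cases $h_n$ is a strictly increasing sequence of integers, which gives monotonicity in $n$.

For monotonicity in $m$, let $m\ge3$. Then
$$
T(m-1,n)\le n\,(m-2)!\le T(m,n).
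$$
This also covers $J$ when $n<m$. When $n\ge m$,
$$
J(m-1,n)\le\frac{(m-1)(n-1)!}{(n-m+1)!}\le\frac{(m-1)(n-1)!}{(n-m)!}\le J(m,n),
$$
where the last inequality uses $(n-1)!/(n-m)!\ge(m-1)!$. ∎

## 4. Consequences

The other main statements of [BMNP] follow directly.

**Alien cycles.** A zero of $\Delta(\cdot,\epsilon)$ is called *alien* unless it belongs to a family of zeros whose cycles converge, as $\epsilon\to0$, to a cycle in a regular fibre of $f$ on which $M_1$ vanishes.

**Corollary 3.** *Take an admissible cycle and generic $f,g$ as in the sharpness argument, and let $\epsilon\ne0$ be small. If $m=2$ or $n\le m$, there are no alien zeros. If $n>m\ge3$, their number is exactly*
$$
(m-1)!\left(m\binom{n-1}{m-1}-n\right)>0.
$$

**Proof.** Since $(f,g)$ is good, each zero $t_0$ of $M_1$ is a simple zero of exactly one branch, up to sign when $m=2$. For the corresponding ordering of the fibre, $\Delta/\epsilon=M_1+O(\epsilon)$ is holomorphic near $(t_0,0)$. The implicit function theorem gives exactly one family of its zeros tending to $t_0$.

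These zeros are roots of the polynomial $N$ of the perturbed pair. That pair is good, so they are among the zeros counted by $Z_\Delta$. The remaining $Z_\Delta(m,n)-Z_1(m,n)$ zeros are alien, and Theorem 1 gives their number. It is positive for $n>m\ge3$ because $m\binom{n-1}{m-1}\ge m(n-1)>n$. ∎

For $m=2$ only $g$ needs to be generic, since all quadratics are equivalent under affine changes of $z$ and $t$. This proves [BMNP, Theorem C], and it also covers the case $m\mid n$.

**Simple cycles.** Proposition 2 with $(d,e,k)=(m,n,2)$ shows that, for $\deg f=m$ and $\deg g=n$, the maximal number of zeros of $M_1$ on a simple cycle is
$$
\frac{(m-1)(n-1)-(\gcd(m,n)-1)}2 .
$$
This is the sharp form of the Gavrilov–Movasati bound found in [BMNP].

**Zeros versus dimension.** For fixed $f$ and $C$, the integrals with $\deg g\le m-1$ form a space of dimension at most $m-1$, since constants integrate to zero. For $m\ge3$, the maximal number of zeros, counted over all branches, is $(m-1)(m-1)!$ for arbitrary cycles and $(m-1)(m-2)/2$ for simple cycles. In both cases its ratio to the dimension tends to infinity. This is [BMNP, Theorem D].

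## References

Descriptions of [BMNP] and [GM], and their theorem and section numbers, refer to the arXiv versions.

[ABCM] A. Álvarez, J. L. Bravo, C. Christopher, P. Mardešić, *Infinitesimal center problem on zero cycles and the composition conjecture*, Funct. Anal. Appl. 55 (2021), 257–271; arXiv:2006.07600.

[ABM] A. Álvarez, J. L. Bravo, P. Mardešić, *Vanishing Abelian integrals on zero-dimensional cycles*, Proc. Lond. Math. Soc. (3) 107 (2013), 1302–1330.

[BMNP] J. L. Bravo, P. Mardešić, D. Novikov, J. Pontigo-Herrera, *Infinitesimal and tangential 16-th Hilbert problem on zero-cycles*, Bull. Sci. Math. 202 (2025), 103634; arXiv:2312.03081.

[GM] L. Gavrilov, H. Movasati, *The infinitesimal 16th Hilbert problem in dimension zero*, Bull. Sci. Math. 131 (2007), 242–257; arXiv:math/0507061.

[GP] L. Gavrilov, F. Pakovich, *Moments on Riemann surfaces and hyperelliptic Abelian integrals*, Comment. Math. Helv. 89 (2014), 125–155.

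[S] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.
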